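\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof#1.}}
\newcommand{\done}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\large\bf NON-DECAY OF ENERGY FOR ZERO MASS SOLUTIONS\\[4pt]
OF SYSTEMS OF VISCOUS CONSERVATION LAWS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\small {\bf Abstract.}
We consider large solutions of systems $u_t-\Delta u+\nabla\cdot f(u)=0$ in $\R^n$ for which $|u|^2/2$ is an entropy and $f(u)=O(|u|^q)$ as $u\to0$. For a single equation, the $L^2$-norm of an integrable solution is $O(t^{-n/4})$ whatever the flux. We prove that for systems the exponent $q=1+2/n$ is critical, in every dimension. If $q\ge1+2/n$, the energy of every solution tends to zero, and zero mass solutions of any size behave like solutions of the heat equation. If $q<1+2/n$, there are a system and a zero mass datum in the Schwartz class such that the $L^2$-norm of the solution has a positive limit and its $L^1$-norm grows faster than $t^{n/4}$. Moreover, every $L^2$-rate $t^{-\sigma}$ with $0\le\sigma<\frac1{2(q-1)}-\frac n4$ occurs, while a larger exponent than this bound forces linear asymptotics. The examples come from a realization theorem: a zero mass function which obeys natural size bounds and a strict energy inequality is the leading part of an exact solution of some system.

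\smallskip\noindent
{\it Mathematics Subject Classification}: 35B40, 35K45, 35L65.\\
{\it Key words and phrases}: systems of viscous conservation laws, convex entropy, zero mass, decay of energy, critical exponent.}

\section{Introduction}

The subject of this paper is the behavior as $t\to\infty$ of solutions $u=u(x,t)\in\R^m$ $(x\in\R^n,\ t>0)$ of the system
\begin{gather}
u_t-\Delta u+\sum_{j=1}^n\partial_jf_j(u)=0,\label{eq}\\
u(x,0)=u_0(x).\label{ini}
\end{gather}
We are mainly interested in localized data with $\int_{\R^n}u_0\,dx=0$, and we do not assume that they are small. Two properties of the flux $f=(f_1,\dots,f_n)$ will matter.
\begin{itemize}
\item We always assume that $f_j=\nabla\Phi_j$ with $\Phi_j\in C^2(\R^m)$, that $f(0)=0$, and that $Df$ is bounded. Then $|u|^2/2$ is an entropy, and solutions satisfy the energy equality
\begin{equation}
\|u(t)\|_2^2+2\int_0^t\|\nabla u(s)\|_2^2\,ds=\|u_0\|_2^2.\label{energy}
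\end{equation}
\item We say that $f$ is {\it of order} $q>1$ if $|f(u)|\le C|u|^q$ and $|Df(u)|\le C|u|^{q-1}$. Such a flux is also of every order in $(1,q)$.
\end{itemize}

For $m=1$, the study of decay began with the Fourier splitting method of Schonbek \cite{S80}. By the work of Schonbek \cite{S86}, Escobedo and Zuazua \cite{EZ}, and Carlen and Loss \cite{CL}, the estimate
\begin{equation}
\|u(t)\|_p\le Ct^{-(n/2)(1-1/p)}\|u_0\|_1,\qquad1\le p\le\infty,\label{CL}
\end{equation}
holds for data of any size and for every $q$. When the mass is not zero, the asymptotic profile is governed by diffusion for $q>1+1/n$, by convection for $q<1+1/n$, and by both for $q=1+1/n$; see \cite{EZ,EVZ}.

Zero mass solutions of scalar equations were studied by Karch and Schonbek \cite{KS}. They showed that the bound
\begin{equation}
\|e^{t\Delta}u_0\|_1\le Ct^{-\beta/2}\qquad(t>0)\label{dec}
\end{equation}
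with $0<\beta<1$ is inherited by $u$, and that
\begin{equation}
t^{(n/2)(1-1/p)+\beta/2}\|u(t)-e^{t\Delta}u_0\|_p\to0\quad\text{as }t\to\infty,\qquad1\le p\le\infty.\label{lin}
\end{equation}
This holds for data of any size if $q>1+1/n$, and for small data if $q>1+1/(n+\beta)$. The endpoint $\beta=1$ was treated recently by Huang and Kusaba \cite{HK}. The results for large data rest on \eqref{CL}, and hence on the $L^1$-contraction property.

For systems this property is lost. Decay at the linear rates was obtained by Kawashima \cite{Ka}, Chern \cite{Ch}, Hoff and Zumbrun \cite{HZ}, Jeffrey and Zhao \cite{JZ}, and Schonbek and S\"uli \cite{SS}, for the most part under smallness assumptions. The only general information on large solutions is \eqref{energy}. For the Navier--Stokes equations information of this kind is enough. The energy tends to zero, as Kato \cite{Kato} and Masuda \cite{Ma} showed in answer to a question of Leray, and Schonbek \cite{S85} and Wiegner \cite{W} proved that large solutions inherit the algebraic decay of the heat flow. It is natural to ask whether the same is true of \eqref{eq}.

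Our aim is to answer this question for all $n$ and $q$. We prove that
\begin{itemize}
\item for $q\ge1+2/n$, the energy always tends to zero, and \eqref{dec} implies \eqref{lin} without any smallness assumption;
\item for $q<1+2/n$, the energy of a zero mass solution in the Schwartz class {\it need not tend to zero at all}, and its $L^1$-norm may grow like a power of $t$.
\end{itemize}
The first statement follows from familiar arguments. The second is the main result. We are not aware of an earlier example of a localized solution of \eqref{eq} which obeys \eqref{energy} and keeps part of its energy forever.

We construct the solution first and the flux afterwards. Tao \cite{T1,T2} used this strategy to obtain finite time blowup for defocusing wave and Schr\"odinger systems. We also borrow from the theory of isometric embeddings: the spirals of Nash \cite{N}, the algebraic inversion of underdetermined linear operators (Gromov \cite{Gr}), and G\"unther's way of avoiding a loss of derivatives \cite{Gu}. Starting from a function with a strict energy inequality is in the spirit of the subsolutions of De Lellis and Sz\'ekelyhidi \cite{DS}.

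The results are stated in Section 2, and those on linear asymptotics are proved in Section 3. Section 4 contains three lemmata on the heat equation, which are used in Section 5 to construct the solutions and the fluxes. Section 6 lists the questions that we leave open.

\medskip
{\bf Notation.} The norm of $L^p(\R^n)$ is $\|\cdot\|_p$, and $\mathcal S$ is the Schwartz class. For a multi-index $\gamma$, $\partial^\gamma$ is a derivative in the space variables, while $d$ is the differential in space and time together. We put $L=\Delta-\partial_t$, and call $h$ {\it caloric} if $Lh=0$. We fix $\chi\in C^\infty(\R;[0,1])$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$, and $\psi\in C_c^\infty(\{|x|<1\})$ with $\int\psi=1$. The letters $C$ and $c$ stand for positive constants whose values may change, also when they appear as exponents.

\section{Main results and comments}

Since $f$ is globally Lipschitz, for $u_0$ in $L^2$ or in $L^1\cap L^\infty$ there is a unique global solution, locally bounded in time with values in the same space, of
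\begin{equation}
u(t)=e^{t\Delta}u_0-\sum_j\int_0^t\partial_je^{(t-s)\Delta}f_j(u(s))\,ds.\label{duh}
\end{equation}
This is what we mean by the solution of \eqref{eq}--\eqref{ini}.

\begin{theorem}\label{main}
Let $n\ge1$, $\sigma\ge0$, and $\bar q=1+2/(n+4\sigma)$. There exist $m=m(n)$, compactly supported potentials $\Phi_j\in C^2(\R^m)\cap C^\infty(\R^m\setminus\{0\})$ with
\begin{equation}
|D^lf(u)|\le C_l\,|u|^{\bar q-l}\log^{C_l}(e+1/|u|)\qquad(u\ne0,\ l=0,1,2,\dots),\label{flux}
\end{equation}
and $u_0\in\mathcal S$ with $\int u_0\,dx=0$, such that the solution of \eqref{eq}--\eqref{ini} satisfies
\[
\lim_{t\to\infty}t^{\sigma}\|u(t)\|_2=1,\qquad\lim_{t\to\infty}t^{\sigma-n/4}\|u(t)\|_1=\infty.
\]
In particular, for $\sigma=0$ the flux is of order $q$ for every $q<1+2/n$, and the energy of the solution does not tend to zero.
\end{theorem}

Such a datum satisfies \eqref{dec} for every $\beta\le1$. For $\sigma=0$ the flux is of class $C^{2,\theta}$ if $n=1$, and of class $C^{1,\theta}$ if $n=2$, for all $\theta<1$.

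The next theorem shows that the exponents in Theorem \ref{main} cannot be improved. Put
\[
\sigma_q=\frac1{2(q-1)}-\frac n4 .
\]
Then $\sigma<\sigma_q$ is equivalent to $q<\bar q$, and $\sigma_q=0$ for $q=1+2/n$.

\begin{theorem}\label{pos}
Let $f$ be of order $q$.

{\rm(i)} If $q\ge1+2/n$, then $\|u(t)\|_2\to0$ for every $u_0\in L^2$.

{\rm(ii)} Let $u_0\in L^1\cap L^\infty$ satisfy \eqref{dec} with $0\le\beta<1$. Suppose either that $q\ge1+2/n$, or that $q<1+2/n$ and $\|u(t)\|_2=o(t^{-\sigma_q})$. Then $\|u(t)\|_1\le C(1+t)^{-\beta/2}$, and \eqref{lin} holds.
\end{theorem}

The two theorems together give the following criterion.

\begin{corollary}\label{crit}
Let $q>1$ and $0<\beta<1$. Each of the properties
\[
\|u(t)\|_2\to0,\qquad\sup_{t>0}\|u(t)\|_1<\infty,\qquad\|u(t)\|_1=O(t^{-\beta/2})
\]
holds for all systems of order $q$ and all zero mass data in $\mathcal S$ if and only if $q\ge1+2/n$.
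\end{corollary}

\begin{remark}\rm
Let $1+1/(n+1)<q<1+2/n$, and consider zero mass data in $\mathcal S$. By Theorem \ref{main}, every $\sigma\in[0,\sigma_q)$ is the exact exponent of $L^2$-decay of a solution of some system of order $q$. By Theorem \ref{pos}, no $\sigma\in(\sigma_q,n/4+1/2)$ is. The equality $\sigma_q=n/4+\beta/2$ holds precisely at the critical exponent $q=1+1/(n+\beta)$ of \cite{KS}.
\end{remark}

Smallness in Sobolev spaces does not restore the decay.

\begin{corollary}\label{small}
There are a flux satisfying \eqref{flux} with $\bar q=1+2/n$ and a sequence of zero mass data in $\mathcal S$, tending to zero in every $H^l(\R^n)$, such that none of the corresponding solutions tends to zero in $L^2$.
\end{corollary}

Theorem \ref{main} is a special case of a general statement. We write $g\in S^\nu$ if $g$ is smooth on $\R^n\times[T,\infty)$ for some $T\ge e$ and, for all $\gamma$, $l$, $M$, there is $C$ such that
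\[
|\partial^\gamma\partial_t^lg(x,t)|\le C\,t^{-\nu-|\gamma|/2-l}(\log t)^C\,(1+|x|/\sqrt t)^{-M}.
\]
The last factor is immaterial for functions supported in $|x|\le C\sqrt t\log t$.

\begin{theorem}\label{real}
Let $\alpha\ge n/4$. Assume that a scalar or vector function $a\in S^\alpha$ is supported in $|x|\le\sqrt t\log t$, that $\int a(x,t)\,dx=0$, and that
\begin{equation}
\frac12\frac d{dt}\|a(t)\|_2^2+\|\nabla a(t)\|_2^2\le-t^{n/2-2\alpha-1}(\log t)^{-C}\label{sub}
\end{equation}
for some $C$ and all large $t$. Then, for every $N$, there are potentials as in Theorem \ref{main}, with $\bar q=1+1/(2\alpha)$ in \eqref{flux}, and a zero mass function $w\in S^\alpha$, such that for all large $t$ the function $u=(a,w)$ solves \eqref{eq} and
\begin{equation}
\|w(t)\|_p\le t^{n/(2p)-\alpha}(\log t)^{-N},\qquad1\le p\le\infty.\label{wsmall}
\end{equation}
The number of components of $w$ depends only on $n$.
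\end{theorem}

Thus, in this class of functions, the energy inequality is essentially the only restriction on the large time behavior of solutions. A profile which spreads over the distance $\sqrt t\log t$ dissipates energy at the integrable rate $1/(t\log^2t)$, and this will give Theorem \ref{main}.

\section{Linear asymptotics}

\pf{ of Theorem \ref{pos}}
We may assume that $q\le1+2/n$.

(i) By the Gagliardo--Nirenberg inequality and \eqref{energy},
\[
\int_0^\infty\|f(u)\|_2^2\,dt\le C\int_0^\infty\|u\|_{2+4/n}^{2+4/n}\,dt\le C\|u_0\|_2^{4/n}\int_0^\infty\|\nabla u\|_2^2\,dt<\infty.
\]
The energy estimate for the inhomogeneous heat equation gives
\[
\|u(t)-e^{(t-T)\Delta}u(T)\|_2^2\le\frac12\int_T^\infty\|f(u)\|_2^2\,ds.
\]
Let first $t\to\infty$ and then $T\to\infty$.

(ii) In view of (i), in both cases $\eps(t)=t^{\sigma_q}\|u(t)\|_2\to0$. Fix a large $t$, and for $0<r\le t$ put
\[
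M(r)=t^{\sigma_q}\sup_{0<s\le r}s^{n/4}\|u(t+s)\|_\infty .
\]
Apply \eqref{duh} between the times $t+s/2$ and $t+s$. The $L^2$-norm does not increase, and $1/2-n(q-1)/4=(q-1)\sigma_q\ge0$. Hence $M(r)\le C\eps(t)+CM(r)^q$. Since $M$ is continuous and $M(0+)=0$, we get $M(t)\le2C\eps(t)$. Consequently, the bounded function
\[
\omega(t)=(1+t)^{1/2}\|u(t)\|_\infty^{q-1}
\]
tends to zero, and $|f(u)|\le C\omega(t)(1+t)^{-1/2}|u|$.

For $p=1$ and $p=\infty$ let $g_p(t)=\sup_{s\le t}(1+s)^{(n/2)(1-1/p)+\beta/2}\|u(s)\|_p$. By \eqref{dec}, the corresponding quantities for $e^{t\Delta}u_0$ are bounded. Since $\beta<1$, dominated convergence shows that
\[
\delta(t)=(1+t)^{\beta/2}\int_0^t(t-s)^{-1/2}(1+s)^{-(1+\beta)/2}\omega(s)\,ds\to0 .
\]
From \eqref{duh} we obtain
\[
(1+t)^{\beta/2}\|u(t)-e^{t\Delta}u_0\|_1\le C\delta(t)g_1(t).
\]
Therefore $g_1$ is bounded and \eqref{lin} holds for $p=1$. Splitting the integral in \eqref{duh} at $t/2$, we find for $t\ge1$
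\[
(1+t)^{(n+\beta)/2}\|u(t)-e^{t\Delta}u_0\|_\infty\le C\delta(t)\big(g_1(t)+g_\infty(t)\big).
\]
So $g_\infty$ is bounded and \eqref{lin} holds for $p=\infty$. Interpolation gives the other values of $p$.
\done

\section{Caloric components}

To prove Theorem \ref{real} we shall find functions $u$, $F_j$, $\phi_j$ of $(x,t)$ with
\begin{gather}
\dv F=\sum_j\partial_jF_j=Lu,\label{cur}\\
F_j\cdot du=d\phi_j\qquad(j=1,\dots,n),\label{closed}
\end{gather}
and then potentials with $\Phi_j(u)=\phi_j$ and $\nabla\Phi_j(u)=F_j$. A function $F$ satisfying \eqref{cur} is called a {\it current} of $u$. Our currents will vanish outside a growing ball. Near the boundary of this ball we need caloric components of $u$ which determine the point $(x,t)$, and which can absorb small errors in \eqref{closed}. This section provides them.

Put
\[
\tau=\log t,\qquad\rho=|x|^2/t-\tau^2,\qquad K_b=\{(x,t):\rho\le b\}.
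\]
For an integer $k$, the {\it $k$-th frame} consists of the variables $y=e^{-k/2}x$, $s=e^{-k}t$, with $u$, $F$, $\phi$ multiplied by $e^{\alpha k}$, $e^{(\alpha+1/2)k}$, $e^{(2\alpha+1/2)k}$, respectively. Equations \eqref{cur} and \eqref{closed} keep their form, with $L=\Delta_y-\partial_s$, and we use the same letters in all frames. Note that $\tau=k+\log s$ and $\rho=|y|^2/s-\tau^2$.

A sequence of smooth functions, indexed by $k$, is {\it tame} if each derivative, that of order zero included, is bounded by $Ck^C$, where $C$ may depend on the order. Thus a function $u\in S^\alpha$, read in the $k$-th frame, is tame on $\{|\log s|\le6\}$. Conversely, a tame sequence supported in $K_8\cap\{|\log s|\le2\}$ gives an element of $S^\alpha$ when it is written in the original variables and summed over $k$. A sequence of vector functions $H$ is {\it free} if, for large $k$,
\begin{equation}
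\Big|\sum_{|\gamma|\le4}c_\gamma\partial^\gamma H\Big|\ge k^{-C}\max_\gamma|c_\gamma|\label{free}
\end{equation}
at every point and for all numbers $c_\gamma$.

\begin{lemma}\label{seed}
For $k\ge10$ there are smooth functions $h_k(y,s)\ge0$, given in the $k$-th frame, with the following properties.

{\rm(i)} $h_k=0$ for $\log s\le-4$, and $h_k$ is caloric outside $K_1$.

{\rm(ii)} The product of $h_k$ with any polynomial in $y$ is tame on $\{\log s\le6\}$.

{\rm(iii)} $h_k\ge ck^{-2}$ on $K_8\cap\{|\log s|\le2\}$.

{\rm(iv)} For $\log s\ge6$, the function $h_k$ and each of its derivatives are $O((t+|x|)^{-M})$ for every $M$, uniformly in $k$.
\end{lemma}

\pf{}
Let $g_k$ be the solution of $-Lg_k=\chi(|\log s|-3)\chi(\rho)$ given by the Duhamel formula with zero initial value, and put
\[
h_k=\big(1-\chi(6-\log s)\chi(\rho)\big)g_k.
\]
The source is nonnegative, tame, and supported in $K_1\cap\{|\log s|\le4\}$, where $|y|\le Ck$. This gives (i) and (ii).

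The section of $K_b$ at time $s$ is the ball of radius $r_b(s)=\sqrt{s(\tau^2+b)}$. Let $(y,s)$ be as in (iii), and let $k^{-2}/2\le s-s'\le k^{-2}$. Then $|\log s'|\le3$ and $r_0(s')\ge r_8(s)-C/k$. So at time $s'$ the source equals $1$ on a ball of radius $1/k$ within distance $C/k$ from $y$. The heat kernel is at least $ck^n$ there. Integration gives (iii), because $h_k=g_k$ at $(y,s)$.

If $\log s\ge6$ and $(y,s)$ is in the support of $h_k$, then $\rho\ge0$, so $|y|\ge e^3(k+6)$. A point $(y',s')$ in the support of the source has $|y'|\le e^2(k+6)$. Hence $|y-y'|\ge|y|/2$ and $s/2\le s-s'\le s$. Each derivative of $h_k$ is therefore bounded by $C\tau^C\exp(-|x|^2/(32t))$. Since $|x|^2/t\ge\log^2t$, this proves (iv).
\done

The operators $\partial_i$ and $\Gamma_i=y_i+2s\partial_i$ commute with $L$, and satisfy $[\partial_i,\Gamma_j]=\delta_{ij}$ and $[\Gamma_i,\Gamma_j]=0$. Define the vector function
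\[
\bP h=\big(\Gamma^\gamma\partial^{\gamma'}h\big)_{|\gamma|+|\gamma'|\le4}.
\]
It is caloric wherever $h$ is. If $W$ is a polynomial of degree at most $4$ in the $\Gamma_i$ and $\partial_i$ with constant coefficients, then $Wh$ is a linear combination of the entries of $\bP h$.

\begin{lemma}\label{weyl}
Let $h$ be tame on the strip $\{|\log s|\le6\}$. Let $X_0=(y^0,s_0)$ be a point of the strip with $|y^0|\le k^C$ and $|h(X_0)|\ge k^{-C}$. Then $\bP h$ satisfies \eqref{free} at $X_0$, and for every $X_1$ in the strip
\[
|\bP h(X_0)-\bP h(X_1)|\ge k^{-C}\min(1,|X_0-X_1|).
\]
\end{lemma}

\pf{}
Let $X_1=(y^1,s_1)$, and put
\[
W_i=\Gamma_i-2s_0\partial_i-y_i^0,\qquad W_i'=\Gamma_i-2s_1\partial_i-y_i^1.
\]
At time $s_0$ the operator $W_i$ is multiplication by $y_i-y_i^0$. For $|\gamma'|\le4$ we have $W^{\gamma'}h=e_{\gamma'}\cdot\bP h$ with constant vectors $|e_{\gamma'}|\le k^C$. The matrix
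\[
e_{\gamma'}\cdot\partial^\gamma\bP h(X_0)=\partial^\gamma\big[(y-y^0)^{\gamma'}h\big](X_0),\qquad|\gamma|,|\gamma'|\le4,
\]
is triangular with diagonal entries $\gamma!\,h(X_0)$. Its inverse is thus $O(k^C)$, which gives \eqref{free}.

For any function $g$, we have $W_ig(X_0)=0$ and $W_i'g(X_1)=0$. Since $[W_1,W_1']=2(s_1-s_0)$, it follows that
\begin{align*}
2(s_1-s_0)h(X_0)&=(W_1'W_1h)(X_1)-(W_1'W_1h)(X_0),\\
(y_i^0-y_i^1)h(X_0)+2(s_0-s_1)\partial_ih(X_0)&=(W_i'h)(X_0)-(W_i'h)(X_1).
\end{align*}
Hence $|X_0-X_1|\le k^C(1+|X_0-X_1|)\,|\bP h(X_0)-\bP h(X_1)|$.
\done

The third lemma removes a small error in \eqref{closed} by a compactly supported change of a free caloric function. Note that for any $z=(z_1,\dots,z_n)$ the function $\dv z$ has the current $(Lz_1,\dots,Lz_n)$.

\begin{lemma}\label{pert}
Let $O=O_k\subset\R^{n+1}$ be open sets of diameter at most $k^C$. Let $H$ be tame, free, and caloric on $O$, and let $\eta\in C_c^\infty(O)$ be tame. Then there is $C_0$ with the following property. Suppose that $R_1,\dots,R_n$ are tame $1$-forms supported in $\{\eta=1\}$, with $\|R\|_{C^{n+4}}\le k^{-C_0}$. Then, for large $k$, there are tame $z_j$ and $\phi_j$, supported in $\operatorname{supp}\eta$, such that
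\begin{equation}
Lz_j\cdot d(H+\dv z)=R_j+d\phi_j\qquad(j=1,\dots,n)\label{corr}
\end{equation}
and $\|\dv z\|_\infty\le k^{C_0}\|R\|_{C^{n+4}}$.
\end{lemma}

\pf{}
For $\zeta=(\xi,\omega)$ dual to $(y,s)$, put $\langle\zeta\rangle=1+|\xi|+|\omega|^{1/2}$. For an integer $r\ge0$, let $A^r$ be the Banach algebra of real functions with finite norm $|g|_r=\int\langle\zeta\rangle^r|\widehat g|\,d\zeta$. A space derivative lowers $r$ by one, $\partial_s$ lowers it by two, and $J=(L-1)^{-1}$ raises it by two. If $g\in C_c^\infty(O)$, then $|g|_r\le k^C\|g\|_{C^{r+n+2}}$. Thus multiplication by a tame function supported in $\operatorname{supp}\eta$ has norm $O(k^C)$ on each $A^r$. All operator norms below are $O(k^C)$ for this reason.

\smallskip
{\it Step 1: the linear equation.} Write $\partial_0=\partial_s$, identify a $1$-form $g$ with its coefficients $(g_0,\dots,g_n)$, and put $\mathcal Az=Lz\cdot dH$. Recall that $\partial_0H=\Delta H$. By \eqref{free}, the Gram matrix of the vectors $\partial^\gamma H$, $|\gamma|\le4$, has a tame inverse. So there are tame vector functions $E^\mu$, $B^\mu$ on $O$ such that, for $0\le\mu,\nu\le n$ and $|\gamma|\le2$,
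\[
E^\mu\cdot\partial_\nu H=\delta_{\mu\nu},\qquad B^\mu\cdot\partial^\gamma H=0,\qquad2B^\mu\cdot\partial_\nu\Delta H=\delta_{\mu\nu}.
\]
For caloric $Y$ we have the identity
\[
Lz\cdot Y=L(z\cdot Y)-2\sum_{i=1}^n\partial_i(z\cdot\partial_iY)+2z\cdot\Delta Y.
\]
Taking $Y=\partial_\nu H$, we see that
\[
\mathcal Bg=\sum_{i=1}^nB^ig_i+B^0\Big(g_0+\sum_{i=1}^n\partial_ig_i\Big)
\]
satisfies $\mathcal A\mathcal Bg=g$. This right inverse is local, but it loses one derivative. On the other hand, for $\mathcal Gg=\sum_\mu E^\mu Jg_\mu$ and $l\ge2$ the Leibniz rule gives
\[
\mathcal A(\eta^l\mathcal Gg)=\eta^lg-\eta^{l-2}\mathcal E_lg.
\]
Here $\mathcal E_lg$ is a linear combination of $Jg$ and $\nabla_yJg$ with tame coefficients supported in $\operatorname{supp}\eta$, so $\mathcal E_l$ maps $A^r$ to $A^{r+1}$. Put $g'=\mathcal E_{18}g$, $g''=\mathcal E_{16}g'$, $g'''=\mathcal E_{14}g''$, and define $\mathcal T$ by taking out the factor $\eta^{11}$ in
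\[
\eta^{11}\mathcal Tg=\eta^{18}\mathcal Gg+\eta^{16}\mathcal Gg'+\eta^{14}\mathcal Gg''+\mathcal B(\eta^{12}g''').
\]
Then $\mathcal T$ maps $A^r$ to $A^{r+2}$, and $\mathcal A(\eta^{11}\mathcal Tg)=\eta^{18}g$.

\smallskip
{\it Step 2: the quadratic term.} We use a crude form of Bony's paraproduct \cite{Bony}. Let $\Pi(U,V)$ be the part of the product $U\cdot V$ in which the frequency $\zeta'$ of $U$ and the frequency $\zeta''$ of $V$ satisfy $\langle\zeta'\rangle\le\langle\zeta''\rangle$. The bilinear operator $\Theta(U,V)=U\cdot dV-d\Pi(U,V)$ has the multiplier $-i\zeta'$ if $\langle\zeta'\rangle\le\langle\zeta''\rangle$, and $i\zeta''$ otherwise. This multiplier is bounded by $\min(\langle\zeta'\rangle,\langle\zeta''\rangle)^2$, while $\langle\zeta'+\zeta''\rangle\le2\max(\langle\zeta'\rangle,\langle\zeta''\rangle)$. Hence both $\Pi$ and $\Theta$ are bounded from $A^2\times A^2$ to $A^2$.

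Now let $g=(g^1,\dots,g^n)$ be $1$-forms with coefficients in $A^2$, and take $z_j=\eta^{11}\mathcal Tg^j$. Then $Lz_j=\eta^9U_j$ and $\dv z=\eta^{10}V$, where $U_j,V\in A^2$ depend linearly and boundedly on $g$. With $\phi_j=\eta^{19}\Pi(U_j,V)$ we get
\[
Lz_j\cdot d(H+\dv z)=\eta^{18}\big(g^j+\mathcal Q_j(g,g)\big)+d\phi_j,
\]
where
\[
\mathcal Q_j(g,g)=\eta\,\Theta(U_j,V)+\big(10\,U_j\cdot V-19\,\Pi(U_j,V)\big)d\eta.
\]
Since $\eta^{18}R=R$, equation \eqref{corr} follows from $g+\mathcal Q(g,g)=R$. The bilinear map $\mathcal Q$ has norm $O(k^C)$ on $A^2$. If $C_0$ is large, then $8\|\mathcal Q\|\,|R|_2\le1$, and the contraction principle gives a unique solution with $|g|_2\le2|R|_2$. The bound on $\dv z$ follows.

\smallskip
{\it Step 3: regularity.} Translate $R$ and all coefficients of $\mathcal Q$ by $e\in\R^{n+1}$. The resulting $R_e$ and $\mathcal Q_e$ depend smoothly on $e$ in norm, and each derivative in $e$ is $O(k^C)$. The small solution of the translated equation is the translate $g_e$. The linearization of the equation at $g_e$ differs from the identity by at most $1/2$. By the implicit function theorem, $e\mapsto g_e\in A^2$ is smooth. Differentiating the equation in $e$, we find by induction that each derivative of $g$ is $O(k^C)$ in $A^2$. Thus $|g|_r=O(k^C)$ for every $r$, and $z_j$ and $\phi_j$ are tame.
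\done

\section{Solutions with prescribed large time behavior}

We first solve \eqref{cur} and \eqref{closed}.

\begin{proposition}\label{prop}
Under the assumptions of Theorem \ref{real}, there are $T$ and functions $u=(a,w)\in S^\alpha$, $F_j\in S^{\alpha+1/2}$, $\phi_j\in S^{2\alpha+1/2}$ on $\R^n\times[T,\infty)$ with the following properties.

{\rm(i)} Equations \eqref{cur} and \eqref{closed} hold, and $F_j$ and $\phi_j$ are supported in $K_7$.

{\rm(ii)} The function $w$ has zero mass and satisfies \eqref{wsmall}. The number of its components depends only on $n$.

{\rm(iii)} For large $k$, in the $k$-th frame,
\begin{equation}
|u(X_0)-u(X_1)|\ge k^{-C}\min(1,|X_0-X_1|)\label{sep}
\end{equation}
for all $X_0\in K_7\cap\{|\log s|\le1\}$ and all $X_1$ in the domain of $u$.
\end{proposition}

We use the linear operator of Bogovski\u\i\ \cite{Bog}, which for $n=1$ is just the primitive. To a smooth function of zero mean supported in the closed unit ball it assigns a smooth vector field with that divergence and with support in the same ball. It is bounded in every $C^l$ norm. After rescaling we obtain, for $b\ge0$:
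\begin{itemize}
\item[(B)] If $g\in S^\nu$ is supported in $K_b$ and $\int g\,dx=0$ for each $t$, then $g=\dv G$ for some $G\in S^{\nu-1/2}$ supported in $K_b$.
\end{itemize}

\pf{ of Proposition \ref{prop}}
We choose a large number $N_0$, then a large $N_1$, and finally a large $T$. The function $w$ is made of finitely many blocks of components. They carry an index $r\in\{0,\dots,11\}$, and a block with index $r$ is a sum over $k\equiv r\pmod{12}$ of functions defined in the $k$-th frame.

\smallskip
{\it Step 1: caloric blocks.} In the original variables put
\[
Z^r(x,t)=\sum_{k\equiv r,\ k\ge10}e^{-\alpha k}k^{-N_0}\,(\bP h_k,\,kh_k)(e^{-k/2}x,\,e^{-k}t).
\]
The sum is locally finite and caloric outside $K_1$. Let $k\equiv r$. On the strip $|\log s|\le6$ of the $k$-th frame the later terms vanish, and Lemma \ref{seed}(iv) applies to the earlier ones. Hence on this strip
\begin{equation}
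k^{N_0}Z^r=(\bP h_k,\,kh_k)+O(e^{-k}).\label{Z}
\end{equation}
The bound on the remainder persists after differentiation and after multiplication by polynomials in $y$. These strips cover all large times, so $Z^r\in S^\alpha$.

We remove the mass in four different ways:
\[
Z^{r,i}=Z^r-t^{-n/2}\psi\Big(\frac x{\sqrt t}-3ie_1\Big)\int Z^r\,dx,\qquad i=1,2,3,4.
\]
The four corrections have disjoint supports, contained in $K_0$ for large $t$. The function $LZ^{r,i}$ has zero mass and is supported in $K_1$. By (B), $Z^{r,i}$ has a current supported in $K_1$, and so does $a$.

Next, in the $k$-th frame, let
\[
V_k=k^{-N_0}\chi(2|\log s|-3)\,\chi(\rho-4)\Big(\frac{\Gamma^{\gamma+e_1}1}{\gamma_1+1}\Big)_{|\gamma|\le4}.
\]
Let $Y^r$ be the sum over $k\equiv r$ of the functions $\partial_1V_k$, taken with the currents $(LV_k,0,\dots,0)$. They are supported in $K_5$. Consider the sets
\[
O'=\{\rho<4,\ |\log s|<3/2\},\qquad O''=\{1<\rho<8,\ |\log s|<3/2\},
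\]
and let $r\equiv k$. On $O'$ we have $k^{N_0}Y^r=(\Gamma^\gamma1)_{|\gamma|\le4}$, which is $\bP1$ without its zero entries. On $O''$ we have $Z^{r,4}=Z^r$. By Lemmata \ref{seed} and \ref{weyl} and by \eqref{Z},
\begin{equation}
\begin{gathered}
Y^r\text{ on }O'\text{ and }Z^{r,4}\text{ on }O''\text{ are tame, free, and caloric,}\\
\text{and their currents vanish there.}
\end{gathered}\label{base}
\end{equation}

Let $u^0$ consist of $a$ and of all blocks $Z^{r,i}$ and $Y^r$, and let $F^0$ be its current. The $1$-forms $\theta_j=F_j^0\cdot du^0$ are supported in $K_5$. For an $n$-tuple $\theta$ of $1$-forms, let $\tr\theta$ be the sum over $j$ of the coefficients of $dx_j$ in $\theta_j$. Integration by parts gives
\[
D(t):=-\int\tr\theta\,dx=\int u^0\cdot Lu^0\,dx.
\]
By \eqref{sub}, the function $a$ contributes at least $t^{n/2-2\alpha-1}\tau^{-C}$ to $D$. The other blocks contribute $O(t^{n/2-2\alpha-1}\tau^{C-2N_0})$, and their $L^p$-norms are $O(t^{n/(2p)-\alpha}\tau^{C-N_0})$. The exponents $C$ do not depend on $N_0$. We fix $N_0$ so large that, for large $t$, we have $D(t)\ge t^{n/2-2\alpha-1}\tau^{-C}$ and these blocks satisfy \eqref{wsmall} with $N+1$ in place of $N$.

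The function $A_*=D^{1/2}t^{-n/4}\psi(x/\sqrt t)/\|\psi\|_2$ then belongs to $S^{\alpha+1/2}$, and $\int A_*^2\,dx=D$. By (B) there is $\phi^0\in S^{2\alpha+1/2}$, supported in $K_5$, with $\dv\phi^0=\tr\theta+A_*^2$. Put
\begin{equation}
M_j=d\phi_j^0-\theta_j,\qquad\text{so that}\qquad\tr M=A_*^2.\label{M}
\end{equation}

\smallskip
{\it Step 2: oscillating blocks.} We now add components whose contribution to $F_j\cdot du$ is close to $M_j$. Work in the $k$-th frame, with $M$ rescaled like $\phi$ and $A_*$ like $F$. For $b\in\R^n$ and a constant form $\zeta=\xi\cdot dy+\omega\,ds$, write $b\otimes\zeta=(b_1\zeta,\dots,b_n\zeta)$. Its trace is $b\cdot\xi$. The tuples
\[
e_i\otimes ds,\qquad e_i\otimes dy_j\quad(i\ne j),\qquad(e_1+e_i)\otimes(dy_1-dy_i)\quad(i\ge2)
\]
form a basis of the space of tuples with zero trace. Denote them by $b^\nu\otimes\zeta^\nu$. By \eqref{M},
\[
M=A_*^2\,e_1\otimes dy_1+\sum_\nu\mu_\nu\,b^\nu\otimes\zeta^\nu
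\]
with tame functions $\mu_\nu$ supported in $K_5$.

Fix $\vartheta\in C_c^\infty((-1,1))$ such that the functions $\vartheta_k=\vartheta(\tau-k)$ satisfy $\sum_k\vartheta_k^2=1$. For $0<\eps\le1$ consider the following finite list of triples $(A,b,\zeta)$:
\[
(\vartheta_kA_*,\ e_1,\ dy_1),\qquad\Big(\tfrac12\vartheta_k\big(\chi(\rho-5)\pm\mu_\nu\big),\ \pm b^\nu,\ \zeta^\nu\pm\eps\,b^\nu\cdot dy\Big).
\]
In each triple $b\cdot\xi\ge\eps$ and $|\xi|\ge\eps$. In this step, $\mathcal O(\delta)$ denotes $\delta$ times a quantity which is tame uniformly in $\eps$ and supported in $K_6\cap\{|\log s|\le1\}$. Summing over the list gives
\[
\sum A^2\,b\otimes\zeta=\vartheta_k^2M+\mathcal O(\eps).
\]
To each triple we assign two new real components $v\in\mathbb C=\R^2$ with a current $F$, namely
\[
v=\dv z,\qquad F_j=Lz_j,\qquad z_j=\kappa\lambda^{-2}b_jA\,e^{i\lambda(\xi\cdot y+\omega s)},
\]
where $\lambda=\eps^{-4}$ and $\kappa=|\xi|^{-1}(b\cdot\xi)^{-1/2}\le\eps^{-3/2}$. Then $|v|\le\eps k^C$, and
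\begin{align*}
F_j&=-\kappa\,e^{i\lambda(\xi\cdot y+\omega s)}\big(|\xi|^2b_jA+\mathcal O(\lambda^{-1})\big),\\
dv&=-\kappa\,e^{i\lambda(\xi\cdot y+\omega s)}\big((b\cdot\xi)A\,\zeta+\mathcal O(\lambda^{-1})\big).
\end{align*}
The exponentials cancel in the real scalar product, and $\kappa^2/\lambda\le\eps$. Hence
\[
F_j\cdot dv=\operatorname{Re}\big(\overline{F_j}\,dv\big)=A^2b_j\zeta+\mathcal O(\eps).
\]
The total contribution of these components to $F_j\cdot du$ is therefore
\[
\vartheta_k^2M_j-R_j^k,\qquad\text{with }R_j^k=\mathcal O(\eps).
\]
We take $\eps=k^{-N_1}$, so that $v$ and $F$ are tame, and we sum over large $k\equiv r$ in separate blocks. The terms in one block have disjoint supports.

\smallskip
{\it Step 3: removal of the error.} Split $R^k$ into $\chi(\rho-2)R^k$ and $(1-\chi(\rho-2))R^k$. The tame functions
\[
\eta'=\chi(4|\log s|-4)\chi(2\rho-6),\qquad\eta''=\chi(4|\log s|-4)\chi(4-2\rho)\chi(\rho-6)
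\]
equal $1$ on the respective supports. They have compact supports in $O'$ and $O''$, respectively, and vanish outside $K_7$. Both parts of $R^k$ are $O(k^{C-N_1})$ in $C^{n+4}$, with $C$ independent of $N_1$. By \eqref{base}, for large $N_1$ we may apply Lemma \ref{pert} to the first part with $H=Y^r$, and to the second with $H=Z^{r,4}$, where $r\equiv k$.

We add the resulting functions $\dv z$ to these two blocks, and $Lz_j$ to their currents. The old currents vanish near the support of $z$, and the corrections of one block for different $k$ have disjoint supports. So the effect on $F_j\cdot du$ is exactly to add $R_j^k+d\phi_j^k$, with $\phi_j^k$ tame and supported in $K_7\cap\{|\log s|\le2\}$. For the final $u$ and $F$, and for large $t$,
\[
F_j\cdot du=\theta_j+\sum_k(\vartheta_k^2M_j-R_j^k)+\sum_k(R_j^k+d\phi_j^k)=d\Big(\phi_j^0+\sum_k\phi_j^k\Big).
\]
This proves (i). The terms added in Steps 2 and 3 are divergences of functions supported in $K_7$, and they are $O(k^{C-N_1})$ in the $k$-th frame. So (ii) holds if $N_1$ is large.

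\smallskip
{\it Step 4: proof of \eqref{sep}.} Let $r\equiv k$. For at least one $i\in\{1,2,3\}$ we have $Z^{r,i}=Z^r$ at both $X_0$ and $X_1=(y^1,s_1)$. These three blocks were not changed in Step 3. It is thus enough to prove \eqref{sep} for $Z=k^{N_0}Z^r$.

If $|\log s_1|\le6$, apply Lemma \ref{weyl} to $h_k$. The remainder in \eqref{Z} changes the difference $Z(X_0)-Z(X_1)$ only by $O(e^{-k})\min(1,|X_0-X_1|)$.

For the other cases, let $Z_0$ be the entry of $Z$ built from the functions $h_{k'}$ themselves, and let $Z_*$ be the last entry, built from $k'h_{k'}$. Consider
\[
\ell_-=(k-1)Z_0-Z_*,\qquad\ell_+=Z_*-(k+1)Z_0.
\]
At $X_0$ both equal $-h_k(X_0)+O(ke^{-k})\le-ck^{-2}$. Recall that all $h_{k'}$ are nonnegative. If $\log s_1<-6$, only terms with $k'<k$ are present at $X_1$, so $\ell_-(X_1)\ge0$. If $\log s_1>6$, the terms with $k'>k$ contribute nonnegatively to $\ell_+(X_1)$, and the remaining terms contribute $O(e^{-k})$ by Lemma \ref{seed}(iv). In both cases $|Z(X_0)-Z(X_1)|\ge ck^{-3}$.
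\done

It remains to write the current as a function of the solution.

\pf{ of Theorem \ref{real}}
Take $u$, $F$, $\phi$ from Proposition \ref{prop}, and let $\mu=k^{-C}$ be the constant in \eqref{sep}. Let $X_0\in K_7\cap\{|\log s|\le1\}$. Letting $X_1$ tend to $X_0$, and then to infinity, we obtain in the $k$-th frame
\begin{equation}
|Du(X_0)e|\ge\mu|e|\quad(e\in\R^{n+1}),\qquad|u(X_0)|\ge\mu.\label{imm}
\end{equation}
Put $\delta=k^{-C_1}$ with a large $C_1$. Let $\mathcal N_k$ be the open set of those $U\in\R^m$ for which $|U-u(X_0)|<\delta$, in the $k$-th frame, for some such $X_0$.

Fix $U\in\mathcal N_k$ and a corresponding $X_0$. By \eqref{sep}, every point $X$ with $|U-u(X)|<\delta$ lies in the ball $|X-X_0|<2\delta/\mu$. By \eqref{imm} and tameness, the Hessian of $X\mapsto|U-u(X)|^2/2$ on this ball is at least $\mu^2-k^C\delta/\mu\ge\mu^2/2$. Hence this function has a unique minimum point $\pi(U)$ in the whole domain of $u$. The implicit function theorem, applied to $(U-u(X))\cdot Du(X)=0$, shows that $\pi$ is smooth and tame on $\mathcal N_k$.

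The nearest point does not depend on the frame. Returning to the original variables, we get a smooth map $\pi$ on $\mathcal N=\bigcup_{k\ge k_1}\mathcal N_k$, where $k_1$ is large. For $U\in\mathcal N$ and $X=(x,t)=\pi(U)$ define
\begin{multline*}
\Phi_j(U)=\chi(k_1+1-\tau)\;\chi\big(t^{2\alpha}\tau^{2C_1+2}|U-u(X)|^2-1\big)\\
\times\big[\phi_j(X)+F_j(X)\cdot(U-u(X))\big],
\end{multline*}
and put $\Phi_j=0$ outside $\mathcal N$. Let $\Sigma$ be the union of the closed balls with centers $u(X)$ and radii $2t^{-\alpha}\tau^{-C_1-1}$, over $X\in K_7$ with $\tau\ge k_1$. Then $\Phi_j$ vanishes outside $\Sigma$, and $\Sigma\subset\mathcal N$. The balls shrink to the origin as $t\to\infty$, so $\Sigma\cup\{0\}$ is compact. Hence $\Phi_j$ has compact support and is smooth away from $0$.

By \eqref{imm}, on $\mathcal N_k$ we have $k^{-C}\le e^{\alpha k}|U|\le k^C$. In particular, $k\le C\log(e+1/|U|)$ there. Since $\Phi_j$ is tame in the $k$-th frame,
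\[
|D^l\Phi_j(U)|\le k^{C_l}e^{-(2\alpha+1/2)k}e^{l\alpha k}=k^{C_l}\big(e^{-\alpha k}\big)^{\bar q+1-l}\qquad(U\in\mathcal N_k,\ l\ge0).
\]
This gives \eqref{flux}. As $\bar q>1$, it also shows that $\Phi_j\in C^2(\R^m)$, with $f(0)=0$ and $Df(0)=0$.

Finally, let $X$ be any point with $\tau>k_1+1$, and let $U=u(X)$. If $U\in\mathcal N$, then $\pi(U)=X$ and both cutoffs equal $1$ near $U$. By \eqref{closed}, at $U$ we have
\[
d\Phi_j=F_j\cdot dU+\pi^*(d\phi_j-F_j\cdot du)=F_j\cdot dU.
\]
If $U\notin\mathcal N$, then $X\notin K_7$, and both $F_j(X)$ and $\nabla\Phi_j(U)$ vanish. Thus $F_j=f_j(u)$ for $\tau>k_1+1$, and \eqref{cur} is the system \eqref{eq}.
\done

\pf{ of Theorem \ref{main}}
Take $\varphi\in C_c^\infty(\{|x|<1\})$ with $\int\varphi=0$ and $\|\varphi\|_2=1$, and let $\kappa=\|\nabla\varphi\|_2^2$. Put
\[
a(x,t)=A(t)\,\ell(t)^{-n/2}\varphi\Big(\frac x{\ell(t)}\Big),\qquad\ell(t)=\sqrt t\log t,\qquad A(t)=t^{-\sigma}\exp\Big(\frac{\kappa+1}{\log t}\Big).
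\]
Then $a\in S^\alpha$ with $\alpha=n/4+\sigma$, and
\[
\frac12\frac d{dt}\|a\|_2^2+\|\nabla a\|_2^2=A^2\Big(-\frac\sigma t-\frac{\kappa+1}{t\log^2t}+\frac\kappa{t\log^2t}\Big)\le-\frac{t^{-2\sigma-1}}{\log^2t}.
\]
Theorem \ref{real} with $N=1$ gives a flux with $\bar q=1+2/(n+4\sigma)$ and a solution $u=(a,w)$ for $t\ge T$, with $t^\sigma\|w(t)\|_2\to0$. Moreover,
\[
t^\sigma\|a(t)\|_2\to1,\qquad\|a(t)\|_1\ge c\,t^{n/4-\sigma}(\log t)^{n/2}.
\]
Since $u\in S^\alpha$, it is a smooth function of $t$ with values in $\mathcal S$. So $u(T+t)$ is the solution of \eqref{duh} with the zero mass datum $u_0=u(T)$, and it has the required properties.
\done

\pf{ of Corollary \ref{small}}
Let $\Phi_j$ and $u$ be those just constructed, for $\sigma=0$. As $u\in S^{n/4}$ and its energy is bounded, $u(t)$ is bounded in every $H^l$ and $\|u(t)\|_\infty\to0$. For $i=1,2,\dots$ define the isometry $I_i:\R^m\to\R^{2m}$ by $I_iU=(U\cos\frac1i,\,U\sin\frac1i)$. For $V\in\R^{2m}\setminus\{0\}$ put
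\[
\Psi_j(V)=\sum_{i\ge1}\chi(e^i|V|-1)\;\chi\Big(200\,i^4\frac{|V-I_iI_i^*V|^2}{|V|^2}-1\Big)\;i^{-2}\Phi_j(iI_i^*V),
\]
and let $\Psi_j(0)=0$. The $i$-th term is supported in the cone $|V-I_iI_i^*V|\le|V|/(10i^2)$, and these cones meet only at the origin. On its support $i\le C\log(e+1/|V|)$, so powers of $i$ can be absorbed in the logarithm. Thus the flux $\nabla\Psi_j$ satisfies \eqref{flux}.

Choose $T_i$ so that $\|u(t)\|_\infty<e^{-i}$ for $t\ge T_i$. For such $t$, the function $i^{-1}I_iu$ solves the system with the potentials $\Psi_j$, and its $L^2$-norm tends to $1/i$. The data $i^{-1}I_iu(T_i)$ tend to zero in every $H^l$.
\done

\section{Conclusions}

For scalar equations, the decay theory of large solutions holds for every flux. For systems with a convex entropy, it holds throughout the class of fluxes of order $q$ exactly when $q\ge1+2/n$, and a logarithmic factor at the critical order is enough to destroy it. Below this exponent, a decay theorem must use more of the structure of the system, or smallness of a different kind than in Corollary \ref{small}.

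Several questions are not answered here. Our flux is built around one solution and is not homogeneous. We do not know whether non-decay can occur on an open set of data, or what the least possible number of components is. We also do not decide whether the exact rate $t^{-\sigma_q}$ occurs for $q<1+2/n$.

Finally, the flux has only finite smoothness at the origin, and for $n\ge2$ this cannot be avoided. Indeed, the matrices $Df_j(0)$ are symmetric, so the proof of Theorem \ref{pos}(i) remains valid when the linear part of the flux is included in the semigroup. It then needs only $|f(u)-Df(0)u|\le C|u|^{1+2/n}$, which is true of every $C^2$ flux if $n\ge2$, and of every $C^3$ flux with $D^2f(0)=0$ if $n=1$. One-dimensional systems with a smooth flux and a nonzero quadratic part are covered neither by this argument nor by our examples.

\end{document}
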